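\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\dif{\,\mathrm{d}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\vt{\vartheta}

\begin{document}

\title{Fractional differential systems and oscillations:\\ Hopf bifurcation, attraction and phase drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of Caputo fractional systems show limit cycles when an equilibrium loses stability through oscillatory modes. Whether a Hopf bifurcation theorem accounts for this, including the stability of the cycle, has been an open question. We prove such a theorem for systems with arbitrary orders in $(0,1]$ and discrete delays. An explicit Lyapunov coefficient decides the direction of bifurcation and the stability. Every solution that remains small converges to the equilibrium or to a unique periodic orbit of the associated Liouville--Weyl equation. In the supercritical analytic case this orbit attracts an open and dense set of small initial data. Convergence takes place at the rate $t^{-\alpha}$, where $\alpha$ is the smallest order. For $\alpha<1$ the phase in general drifts like $t^{1-\alpha}$, so that solutions are not asymptotically periodic.

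\medskip
\noindent{\bf Math Subject Classification:} 34A08, 34C23, 34K18, 34K37, 45M10
\end{abstract}

\tableofcontents

\section{Introduction}

Differential equations of fractional order describe processes whose memory fades as a power law, for instance in viscoelasticity, subdiffusion-limited kinetics and neuronal activity. The basic model is
\begin{equation}\label{e:basic}
\partial_t^\alpha x=f(x;\mu),\qquad x(t)\in\RR^n,\quad t>0,
\end{equation}
with the Caputo derivative of order $\alpha\in(0,1)$ and a parameter $\mu$. An equilibrium with invertible Jacobian is stable if all eigenvalues satisfy $|\arg|>\alpha\pi/2$, and unstable if one satisfies $|\arg|<\alpha\pi/2$, cf.\ \cite{Matignon,CDST1,CDST2}. When a conjugate pair crosses the critical rays, simulations show a small limit cycle, as in a Hopf bifurcation. Yet \eqref{e:basic} generates no flow on $\RR^n$ and has no non-constant periodic solution \cite{KS}.

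El-Saka, Ahmed, Shehata and El-Sayed \cite{ElSaka} proposed Hopf conditions for \eqref{e:basic} in 2008 on numerical grounds and asked whether they can be derived. Conditions of this kind are now used routinely, also with delays, e.g.\ \cite{Xiao}. The characterisation of the bifurcation and the stability of the cycle are stated as open in \cite[Section 3.3]{Kaslik}; see \cite{BK} for systems with different orders and \cite[Section 6]{KN} for delays. Here we solve this problem for the class
\begin{equation}\label{e:caputo}
\partial_t^{\alpha_j}x_j(t)=f_j\big(x(t),x(t-\tau_1),\dots,x(t-\tau_m);\mu\big),\qquad j=1,\dots,n,
\end{equation}
where the orders $\alpha_j\in(0,1]$ and the delays may depend on $\mu$ as well. Throughout, $\alpha:=\min_j\alpha_j$.

\medskip
Periodic solutions become possible if the memory extends to $t=-\infty$, which gives the Liouville--Weyl equation. Their bifurcation has been studied by equivariant degree in \cite{Yu}; for equations with infinite delay see \cite{Staffans}. Arguments in spaces of periodic functions, however, do not determine the fate of initial data. Haacker et al.\ \cite{Haacker} investigate the linearisation about periodic solutions, and find that a Floquet ansatz detects growth but cannot capture decay. Centre manifold theory for equations with memory \cite{DvG,DG,LM,FS} uses compactly supported or exponentially localised kernels. For \eqref{e:caputo} the dispersion relation has a branch point on the imaginary axis, so there is no spectral gap. A centre manifold for fractional systems was proposed in \cite{MaLi}, but as noted in \cite{BK} the Hopf problem remained open.

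Our results are, informally, the following.

\paragraph{Bifurcation} The Liouville--Weyl equation has exactly one small periodic orbit on one side of the stability threshold and none on the other. Every solution of \eqref{e:caputo} that stays in a fixed neighbourhood of the equilibrium converges to the equilibrium or to this orbit (Theorem~\ref{t:hopf}).

\paragraph{Exchange of stability} If the Lyapunov coefficient is negative, the orbit is stable and all small data give small solutions. For analytic $f$ the orbit attracts an open and dense subset of a ball of data whose radius does not depend on $\mu$. Without delays this subset has full measure. If the coefficient is positive, the orbit is unstable.

\paragraph{Phase drift} Solutions approach the orbit at the rate $t^{-\alpha}$. In contrast to the classical theorem there is in general no asymptotic phase: the memory of the initial value causes a phase shift of order $t^{1-\alpha}$ (Theorem~\ref{t:drift}).

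\medskip
The starting point is the approach of Yang and Rademacher \cite{YR} to linear reaction-subdiffusion systems. They continue the dispersion relation beyond the half-plane of the Laplace transform and track its roots there as \emph{pseudo-spectrum}. They then split the inverse transform into residues and an integral along tilted rays from the branch point. We carry out this splitting uniformly while a pair of roots passes from the pseudo-spectrum into the spectrum. The residues give a planar differential equation, and the rays give an integrable memory kernel whose derivative decays by one more power. This extra power makes the memory term Lipschitz with respect to changes of the time variable, which serves as a substitute for the spectral gap. We also use three classical tools: the planar normal form \cite{Kuz}, the comparison of orbits after a time change in the spirit of Borg \cite{Borg}, and the Lyapunov--Perron method.

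\medskip
Section~\ref{s:prelim} introduces the setting. In Section~\ref{s:hopf} we state the Hopf theorem, illustrate it and prove it. Section~\ref{s:drift} concerns the phase drift. Two technical proofs are given in the appendices.

\section{Preliminaries}\label{s:prelim}

\subsection{Fractional calculus}

Let $k_\gamma(t):=t^{\gamma-1}/\Gamma(\gamma)$ and $(k*g)(t):=\int_0^tk(\sigma)g(t-\sigma)\dif\sigma$. We set $\tau_0=0$, let $\tau_*$ be a bound for the delays, and abbreviate
\[
u(t):=(x(t-\tau_l))_{l=0}^m\in\RR^{n(m+1)}.
\]
Without delays we take $m=0$ and $\tau_*=0$, so that $u=x$.

\begin{definition}
A \emph{solution} of \eqref{e:caputo} with initial datum $\varphi\in C([-\tau_*,0];\RR^n)$ is a continuous extension $x$ of $\varphi$ such that $x_j=\varphi_j(0)+k_{\alpha_j}*f_j(u;\mu)$ for $t\ge0$.
\end{definition}

We write $\|\varphi\|$ for the maximum norm. For Volterra equations with locally integrable kernels and smooth nonlinearities we freely use local existence, uniqueness, continuation and continuous dependence, cf.\ \cite{GLS}.

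The Liouville--Weyl derivative $D^\gamma$, $\gamma\in(0,1]$, is the Fourier multiplier $(i\xi)^\gamma$. Its adjoint maps test functions into $L^1(\RR)$, so it acts on bounded functions by duality. For bounded Lipschitz $x$ and $\gamma<1$ it equals the improper integral $\int_{-\infty}^tk_{1-\gamma}(t-\sigma)x'(\sigma)\dif\sigma$. The \emph{Liouville--Weyl equation} is
\begin{equation}\label{e:weyl}
D^{\alpha_j}x_j=f_j(u;\mu),\qquad t\in\RR,\quad j=1,\dots,n.
\end{equation}
As in \cite{Haacker}, its initial value problem with a history $\varphi\in W^{1,\infty}(-\infty,0)$ is \eqref{e:caputo} with the additional forcing
\begin{equation}\label{e:forcing}
g_{\varphi,j}(t):=-\int_{-\infty}^0k_{1-\alpha_j}(t-\sigma)\varphi_j'(\sigma)\dif\sigma,
\end{equation}
where $g_{\varphi,j}:=0$ if $\alpha_j=1$. Integration by parts on $\sigma<-1$ bounds $|g_\varphi(t)|$ by a multiple of $\|\varphi\|_{W^{1,\infty}}(1+t)^{-\alpha}$.

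\subsection{Dispersion relation and Hopf conditions}

The parameter $\mu$, which may be a vector, varies near $0$. We assume:

\begin{itemize}
\item[(H1)] $f(0;\mu)=0$, and $f(\cdot\,;\mu)$ depends continuously on $\mu$ in $C^4$ of a closed ball about $0$. The orders $\alpha_j(\mu)\in(0,1]$ and delays $\tau_l(\mu)\in[0,\tau_*]$ are continuous.
\end{itemize}

We mostly suppress $\mu$ and write $f(u)=Au+N(u)$, where $N(u)=N_2(u,u)+N_3(u,u,u)+\cO(|u|^4)$ with symmetric multilinear $N_2,N_3$. Let $E(s)$ be the block column with entries $e^{-s\tau_l}I$, $l=0,\dots,m$. With principal powers, set
\[
\Delta(s):=\diag(s^{\alpha_j})-AE(s),\qquad G(s):=E(s)\Delta(s)^{-1}.
\]

\begin{itemize}
\item[(H2)] At $\mu=0$ the only roots of the dispersion relation $\det\Delta(s)=0$ with $\Re s\ge0$ are simple roots $\pm i\omega_0$, $\omega_0>0$. In particular $\Delta(0)$ is invertible.
\end{itemize}

For \eqref{e:basic} this means that $A$ is invertible and has a simple pair of eigenvalues with $|\arg|=\alpha\pi/2$, while all others have $|\arg|>\alpha\pi/2$.

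By Rouch\'e's theorem $i\omega_0$ continues to a simple root $\lambda(\mu)=\nu+i\omega$. In the terminology of \cite{YR} it belongs to the spectrum for $\nu>0$ and to the pseudo-spectrum for $\nu\le0$. We choose a column $v$ and a row $b$, continuously in $\mu$, with
\[
\Delta(\lambda)v=0,\qquad b\Delta(\lambda)=0,\qquad b\Delta'(\lambda)v=1,
\]
and put $q:=E(\lambda)v$. Then $qb$ is the residue of $G$ at $\lambda$. With all terms evaluated at $\mu=0$, define
\begin{equation}\label{e:c}
c:=b\Big[3N_3(q,q,\bar q)+4N_2\big(q,G(0)N_2(q,\bar q)\big)+2N_2\big(\bar q,G(2i\omega_0)N_2(q,q)\big)\Big].
\end{equation}
This has the form known from ordinary, delay and Volterra equations \cite{vG,Kuz}.

\begin{itemize}
\item[(H3)] The Lyapunov coefficient $\ell:=\Re c$ is nonzero.
\end{itemize}

Constants in $C$, $\cO$ and $\lesssim$ are independent of small $\mu$, of time and of the solution, whereas $C_\mu$ may depend on $\mu$. The symbol $o$ refers to $\mu\to0$ and is uniform in the same sense. We fix $\kappa:=\alpha(0)/5$, so that $\alpha\ge4\kappa$ for small $\mu$.

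\section{Hopf bifurcation}\label{s:hopf}

Given $\delta_0>0$, we call a solution of \eqref{e:caputo} or \eqref{e:weyl} \emph{small} if it exists on $[-\tau_*,\infty)$ or $\RR$, respectively, and satisfies $|x|\le\delta_0$ there.

\begin{theorem}\label{t:hopf}
Assume (H1)--(H3). There are $\delta_0,\delta,\mu_0>0$ such that the following hold for $|\mu|<\mu_0$.
\begin{itemize}
\item[(1)] Equation \eqref{e:weyl} has a nonzero small periodic solution $p$ if and only if $\nu\ell<0$. It is unique up to translation. With $\eps=\sqrt{-\nu/\ell}$, a suitable translate and its frequency $\Omega$ satisfy
\[
p(t)=2\eps\Re(ve^{i\Omega t})+o(\eps),\qquad \Omega=\omega+\eps^2\Im c+o(\eps^2).
\]
\item[(2)] Every small solution of \eqref{e:caputo} either tends to $0$, or $\nu\ell<0$ and there is a $C^1$ function $\theta$ such that for all large $t$
\begin{equation}\label{e:conv}
|x(t)-p(t+\theta(t))|+|\theta'(t)|\le C_\mu t^{-\alpha}.
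\end{equation}
\item[(3)] Let $\ell<0$. Every $\varphi$ in the ball $B:=\{\|\varphi\|<\delta\}$ gives a small solution of \eqref{e:caputo}.
\begin{itemize}
\item[(a)] If $\nu\le0$, then $0$ is asymptotically stable and attracts $B$.
\item[(b)] If $\nu>0$, the data in $B$ for which \eqref{e:conv} holds form an open set. Near $0$ its complement lies in a $C^1$ hypersurface, and without delays it is a $C^1$ manifold of codimension two there. If $f(\cdot\,;\mu)$ is real analytic, the set is dense in $B$, and without delays it has full Lebesgue measure in $B$.
\item[(c)] If $\nu>0$, then $p$ is orbitally asymptotically stable for \eqref{e:weyl}: histories sufficiently close to $p$ in $W^{1,\infty}(-\infty,0)$ give solutions that stay in a prescribed neighbourhood of $p(\RR)$ and satisfy \eqref{e:conv}.
\end{itemize}
\item[(4)] Let $\ell>0$. If $\nu<0$, then $p$ is unstable: \eqref{e:weyl} has a small solution with $x(t)-p(t)\to0$ as $t\to-\infty$ and $x(t)\to0$ as $t\to\infty$. If $\nu>0$, then $0$ is unstable: near $0$ the data of small solutions of \eqref{e:caputo} lie in a $C^1$ hypersurface.
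\end{itemize}
\end{theorem}

\begin{remark}
No transversality is needed, and the orders may be irrational and incommensurate. The radii $\delta_0,\delta$ are uniform in $\mu$, whereas the neighbourhoods meant by ``near $0$'' may depend on $\mu$. We do not claim density in (3b) for non-analytic $f$, nor instability of $0$ in the borderline case $\ell>0$, $\nu=0$.
\end{remark}

After two examples, the proof occupies Sections~\ref{s:split}--\ref{s:exchange}. During the proof we decrease $\mu_0$ finitely many times.

\subsection{Planar examples}

Consider the fractional van der Pol--Rayleigh oscillator
\[
\partial_t^\alpha x_1=x_2,\qquad
\partial_t^\alpha x_2=-x_1+\big(2\cos(\alpha\pi/2)+\mu\big)x_2-g_1x_1^2x_2-g_2x_2^3 .
\]
Here $\omega_0=1$ and $\nu$ has the sign of $\mu$. At $\mu=0$, with $w=e^{i\alpha\pi/2}$, we have $v=(1,w)^{\rm T}$ and $b=(-\bar w,1)/(2\alpha w\sin(\alpha\pi/2))$. Hence
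\[
c=-\frac{g_1(2+e^{-i\alpha\pi})+3g_2}{2\alpha\sin(\alpha\pi/2)}.
\]
If $g_1,g_2\ge0$ are not both zero, the bifurcation is supercritical for every order. For small $\mu>0$ the cycle thus attracts almost every small initial value.

In the planar Hindmarsh--Rose model of \cite[Section 3.4]{Kaslik} with zero stimulus, the order itself is the parameter and its critical value is about $0.7306$. Numerical evaluation of \eqref{e:c} with $v_1=1$ gives $\ell\approx-3.4$, in agreement with the stable cycles simulated there.

\subsection{Residues and branch point}\label{s:split}

Let $\Pi$ be the diagonal projection onto the components with $\alpha_j=\alpha$.

\begin{lemma}\label{l:kernel}
For small $\mu$, $G$ is the Laplace transform of $2\Re(e^{\lambda t}qb)+K(t)$, where $K=K_1+K_2$ is real and, for some fixed $\beta>0$,
\begin{equation}\label{e:K}
\int_0^\infty e^{\beta t/2}|K_1(t)|\dif t\le C,\qquad |K_2(t)|+(1+t)|K_2'(t)|\le C(1+t)^{-1-\alpha}.
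\end{equation}
If $\alpha<1$, then
\begin{equation}\label{e:tail}
\lim_{t\to\infty}t^\alpha\int_t^\infty K(\sigma)\dif\sigma=\frac{G(0)\Pi\Delta(0)^{-1}}{\Gamma(1-\alpha)}.
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{s:appA}. By \eqref{e:K} the moment $\int\sigma^{3\kappa}|K|$ is bounded, and so for $t,\xi\ge0$
\begin{equation}\label{e:moments}
\int_t^\infty|K(\sigma)|\dif\sigma\lesssim(1+t)^{-\alpha},\qquad
\int_0^\infty|K(\sigma)|\min\{1,\xi\sigma\}\dif\sigma\lesssim\xi^{3\kappa}.
\end{equation}
The Laplace transform $\hat K$ is continuous on $\Re s\ge0$, where
\begin{equation}\label{e:Khat}
G(s)=\frac{qb}{s-\lambda}+\frac{\bar q\bar b}{s-\bar\lambda}+\hat K(s).
\end{equation}

\begin{lemma}\label{l:voc}
Let $x$ solve \eqref{e:caputo} with datum $\varphi$ and with $f(u)$ replaced by $Au+g(t)$, where $g$ is continuous. Then
\[
u=2\Re(zq)+h_\varphi+K*g,\qquad z'=\lambda z+bg,\quad z(0)=z_\varphi .
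\]
Here $z_\varphi$ and the continuous function $h_\varphi$ are linear in $\varphi$, $|z_\varphi|\lesssim\|\varphi\|$, and
\begin{equation}\label{e:h}
h_\varphi(t)=\Big(\int_t^\infty K\Big)\Delta(0)\varphi(0)+\cO\big(\|\varphi\|(1+t)^{-1-\alpha}\big).
\end{equation}
For constant $\varphi$ we have $z_\varphi=-b\Delta(0)\varphi(0)/\lambda$.
\end{lemma}

\begin{proof}
Let $\chi(t)$ have the blocks $\varphi(t-\tau_l)-\varphi(0)$ for $0\le t<\tau_l$ and $0$ for $t\ge\tau_l$. By causality we may assume that $g$ is bounded, so that $x$ is exponentially bounded. Since $AE(0)=-\Delta(0)$, the Laplace transform of the equation for $x-\varphi(0)$ gives
\[
u=E(0)\varphi(0)+\chi+\big(2\Re(e^{\lambda\,\cdot}qb)+K\big)*\big(g+A\chi-\Delta(0)\varphi(0)\big).
\]
The constant terms cancel by \eqref{e:Khat} at $s=0$. This leaves the claimed formula with
\begin{align*}
z_\varphi&=-\lambda^{-1}b\Delta(0)\varphi(0)+\int_0^\infty e^{-\lambda\sigma}bA\chi(\sigma)\dif\sigma,\\
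h_\varphi(t)&=\Big(\int_t^\infty K\Big)\Delta(0)\varphi(0)+\chi(t)+(K*A\chi)(t)-2\Re\Big(q\int_t^\infty e^{\lambda(t-\sigma)}bA\chi(\sigma)\dif\sigma\Big).
\end{align*}
The estimates follow from \eqref{e:K}, because $\chi$ is supported in $[0,\tau_*]$.
\end{proof}

Taking $g=N(u)$ leads to the system
\begin{equation}\label{e:red}
z'=\lambda z+bN(u),\qquad u=2\Re(zq)+h+K*N(u).
\end{equation}

\begin{definition}
A \emph{forward solution} is a continuous solution $(z,u)$ of \eqref{e:red} for some continuous $h$ with
\[
H:=|z(0)|+\sup_{t\ge0}(1+t)^\alpha|h(t)|\le1 .
\]
An \emph{entire solution} is a bounded continuous solution on $\RR$ with $h=0$ and with the convolution replaced by $\int_0^\infty K(\sigma)N(u(t-\sigma))\dif\sigma$.
\end{definition}

By \eqref{e:moments}, an entire solution of sufficiently small norm is a forward solution on every half-line $[t_0,\infty)$, after translation.

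\begin{lemma}\label{l:corr}
Let $\delta_0$ be small. Small solutions of \eqref{e:caputo} give forward solutions, and small periodic solutions of \eqref{e:weyl} give periodic entire solutions. In both cases $|z|\lesssim\delta_0$. Conversely, for $\nu\ne0$ every entire solution gives a solution of \eqref{e:weyl}.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{l:voc}. For a periodic solution of \eqref{e:weyl} with frequency $\Omega$, the Fourier coefficients satisfy $\Delta(ik\Omega)\hat x_k=\widehat{N(u)}_k$. Define $\hat z_k:=b\Delta(s)\hat x_k/(s-\lambda)$ at $s=ik\Omega$; the singularity at $\lambda$ is removable. These coefficients are summable, and $z'=\lambda z+bN(u)$. The second equation follows on multiplying \eqref{e:Khat} by $\Delta(s)\hat x_k$.

In both cases $\Re(zq)=\cO(\delta_0)$, and $z(t+\sigma)=e^{\lambda\sigma}z(t)+\cO(\delta_0^2)$ for $\sigma=\pi/(2\omega)$. Hence also $\Im(zq)=\cO(\delta_0)$, and so $z=\cO(\delta_0)$.

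If $\nu\neq0$, a bounded $z$ on $\RR$ is the convolution of $bN(u)$ with the integrable function whose Fourier transform is $(i\xi-\lambda)^{-1}$. By \eqref{e:Khat}, $u$ is then the convolution of $N(u)$ with an integrable function whose transform is $E(i\xi)\Delta(i\xi)^{-1}$. Thus the blocks of $u$ are the translates of its first block $x$, and $x$ solves \eqref{e:weyl}.
\end{proof}

\subsection{Normal form and amplitude}\label{s:amp}

For $\zeta=re^{i\vt}\in\CC$ define
\begin{gather*}
Q(\zeta):=N_2\big(2\Re(\zeta q),2\Re(\zeta q)\big)=r^2\!\sum_{k=0,\pm2}\!Q_ke^{ik\vt},\\
W(\zeta):=\int_0^\infty K(\sigma)Q(e^{-i\omega\sigma}\zeta)\dif\sigma=r^2\!\sum_{k=0,\pm2}\!\hat K(ik\omega)Q_ke^{ik\vt},
\end{gather*}
where $Q_2=\overline{Q_{-2}}=N_2(q,q)$ and $Q_0=2N_2(q,\bar q)$. Thus $W$ is the leading part of the memory term for a purely harmonic past. By \eqref{e:Khat} its coefficients are continuous in $\mu$.

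\begin{lemma}\label{l:nf}
There is a polynomial $\Phi(\zeta)=\zeta+\cO(r^2)$ in $\zeta,\bar\zeta$ such that in the local coordinates
\[
z=\Phi(\zeta),\qquad u=X(\zeta)+y,\qquad X(\zeta):=2\Re(\Phi(\zeta)q)+W(\zeta),
\]
system \eqref{e:red} reads
\begin{equation}\label{e:nf}
\zeta'=\lambda\zeta+c_\mu r^2\zeta+R(\zeta,y),\qquad y=h+K*N(u)-W(\zeta).
\end{equation}
Here $c_\mu=c+o(1)$, and $R$ is $C^1$ with
\begin{equation}\label{e:R}
\begin{gathered}
|R|\lesssim r^4+r|y|+|y|^2,\qquad |D_\zeta R|\lesssim r^3+|y|,\\
D_yR=2bN_2(\zeta q+\bar\zeta\bar q,\cdot)+\cO(r^2+|y|).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be the cubic Poincar\'e normal form transformation of the planar equation $z'=\lambda z+bN(2\Re(zq)+W(z))$, cf.\ \cite[Chapter 3]{Kuz}. It removes all monomials $z^j\bar z^k$ of degree two and three except $z^2\bar z$. The denominators $(j-1)\lambda+k\bar\lambda$ stay away from zero, so $\Phi$ and $c_\mu$ are continuous in $\mu$. Replacing $W(z)$ by $W(\zeta)$ changes only terms of order at least four. The variable $y$ contributes $D\Phi(\zeta)^{-1}b[N(X(\zeta)+y)-N(X(\zeta))]$. This gives \eqref{e:R}.

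At $\mu=0$ the quadratic part of $\Phi$ is $r^2\sum_k bQ_ke^{ik\vt}/(ik\omega_0-i\omega_0)$. By \eqref{e:Khat} that of $X$ is $r^2\sum_kG(ik\omega_0)Q_ke^{ik\vt}$. The number $c_0$ is the coefficient of $\zeta^2\bar\zeta$ in $bN(X(\zeta))$, which is \eqref{e:c}.
\end{proof}

With $\ell_\mu:=\Re c_\mu$ we have, wherever $r>0$,
\begin{equation}\label{e:r}
r'=\nu r+\ell_\mu r^3+\cO(r^4+r|y|+|y|^2).
\end{equation}
We call a solution \emph{admissible} if $r,|y|\le M_0$ at all times, where $M_0$ is a small constant independent of $\mu$. Once $M_0$ is fixed, we choose $\delta_0$ such that the forward and periodic solutions provided by Lemma~\ref{l:corr} are admissible.

\begin{lemma}\label{l:slave}
Let a forward solution satisfy $r,|y|\le M\le M_0$ on $[0,t]$, and let $Y:=\sup_{[0,t]}|y|$. Then
\begin{equation}\label{e:slave}
|y(t)|\le|h(t)|+CM^2(1+t)^{-\alpha}+CM^2(|\nu|+M)^{3\kappa}+CMY .
\end{equation}
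For entire solutions, with bounds taken over $\RR$, this holds without the first two terms.
\end{lemma}

\begin{proof}
We have $|N(u)-Q(\zeta)|\lesssim M^3+MY$ and $|\zeta'-i\omega\zeta|\lesssim M(|\nu|+M)$. Hence
\[
|N(u(t-\sigma))-Q(e^{-i\omega\sigma}\zeta(t))|\lesssim M^3+MY+M^2\min\{1,(|\nu|+M)\sigma\}.
\]
We integrate against $|K(\sigma)|$ and use \eqref{e:moments}. For forward solutions, the part $\sigma>t$ of the integral defining $W$ gives the second term in \eqref{e:slave}.
\end{proof}

\begin{proposition}\label{p:bound}
Let $\ell<0$. There is $C_*\ge1$ such that, if $M:=C_*(H+\max\{\nu,0\})^{1/2}\in(0,M_0]$, the forward solution is global and $r,|y|<M$.
\end{proposition}

\begin{proof}
Initially $r,|y|\lesssim H\le M^2$. Suppose that $\max\{r,|y|\}$ first reaches $M$ at $t_1$. Lemma~\ref{l:slave} gives $Y\lesssim M^2$, so $r(t_1)=M$ and $r'(t_1)\ge0$. By \eqref{e:r}, $r'\le CM^3$ on $[0,t_1]$, and hence $t_1\gtrsim M^{-2}$. Now \eqref{e:slave} gives $|y(t_1)|\le H+CM^2(|\nu|+M)^{3\kappa}$. Therefore
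\[
r'(t_1)\le M^3\big(\ell_\mu+CC_*^{-2}+C(|\nu|+M)^{3\kappa}\big),
\]
with $C$ independent of $C_*$. This is negative for large $C_*$ and small $M_0,\mu_0$, a contradiction.
\end{proof}

If $\nu\ell<0$, we use $\eps:=\sqrt{-\nu/\ell_\mu}$ from now on. This changes $\eps$ by a factor $1+o(1)$, which does not affect Theorem~\ref{t:hopf}. Set $r_\pm:=\eps\pm\eps^{1+\kappa}$ and define the tube
\[
\cT:=\{r_-\le r\le r_+,\ |y|\le\eps^{2+2\kappa}\}.
\]
In $\cT$, \eqref{e:r} becomes $r'=\ell_\mu r(r^2-\eps^2)+\cO(\eps^{3+2\kappa})$. Consequently
\begin{equation}\label{e:sign}
\pm\ell\, r'>0\qquad\text{whenever } r=r_\pm \text{ and } |y|\le\eps^{2+2\kappa}.
\end{equation}

\begin{lemma}\label{l:entire}
A nonzero admissible entire solution exists only if $\nu\ell<0$. It then satisfies $r_-<\sup r<r_+$ and $\sup|y|<\eps^{2+2\kappa}$.
\end{lemma}

\begin{proof}
Let $M:=\sup\max\{r,|y|\}>0$. By Lemma~\ref{l:slave}, $Y\lesssim M^2(|\nu|+M)^{3\kappa}$, and so $M=\sup r$. Maximising $r(t)^2-t^2/k$ gives times $t_k$ with $r(t_k)\to M$ and $r'(t_k)\to0$. From \eqref{e:r} we infer
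\[
|\nu+\ell_\mu M^2|\le CM^2(|\nu|+M)^{3\kappa}.
\]
For small $M_0,\mu_0$ the right-hand side is at most $|\ell_\mu|M^2/2$. Thus $\nu\ell<0$ and $M$ is comparable to $\eps$. The same estimates now give $|M-\eps|\lesssim\eps^{1+3\kappa}$ and $Y\lesssim\eps^{2+3\kappa}$.
\end{proof}

\begin{lemma}\label{l:compact}
Fix $\mu$. Let $(z_k,u_k)$ be global admissible forward solutions and $t_k\to\infty$. Then a subsequence of $(z_k,u_k)(t_k+\cdot)$ converges locally uniformly to an admissible entire solution. The same holds for any sequence of translates of an admissible entire solution.
\end{lemma}

\begin{proof}
The derivatives $z_k'$ are bounded, the functions $K*N(u_k)$ are equicontinuous since $K\in L^1$, and $h_k(t_k+\cdot)\to0$ locally uniformly. The Arzel\`a--Ascoli theorem and dominated convergence give the claim. The argument for entire solutions is identical.
\end{proof}

\begin{proposition}\label{p:dich}
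Fix $\mu$ and consider the family of all global admissible forward solutions.
\begin{itemize}
\item[(1)] If $\nu\ell\ge0$, they tend to zero uniformly.
\item[(2)] If $\nu\ell<0$, there is $t_\mu$ such that they all satisfy $r<r_+$ and $|y|<\eps^{2+2\kappa}$ for $t\ge t_\mu$. Each of them either tends to zero or lies in $\cT$ from some time on. Those with $r\le r_-$ on $[t_\mu,\infty)$ tend to zero uniformly.
\end{itemize}
\end{proposition}

\begin{proof}
If (1) failed, or if $t_\mu$ did not exist, Lemma~\ref{l:compact} would give an entire solution that contradicts Lemma~\ref{l:entire}. By \eqref{e:sign}, after $t_\mu$ the level $r_-$ can be crossed in one direction only. So either $r>r_-$ eventually, which means that the solution lies in $\cT$, or $r\le r_-$ eventually. In the latter case every limit in Lemma~\ref{l:compact} has $\sup r\le r_-$, and it vanishes by Lemma~\ref{l:entire}. This argument applies equally to sequences of solutions with $r\le r_-$ on $[t_\mu,\infty)$.
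\end{proof}

\subsection{Convergence to the cycle}\label{s:cycle}

In this subsection $\nu\ell<0$. Suppose that we are given an entire solution in $\cT$, which we mark by a tilde. Consider a second admissible solution that lies in $\cT$ on an interval with left endpoint $t_0$. In $\cT$ we have $\vt'=\omega+\cO(\eps^2)$. For any continuous choice of the two arguments, we can therefore define a $C^1$ time change $\psi(t)=t+\theta(t)$ by $\tilde\vt(\psi(t))=\vt(t)$. We compare the solutions at equal phase through
\[
\rho:=\eps\,(r-\tilde r\circ\psi),\qquad \eta:=y-\tilde y\circ\psi,\qquad d:=|\rho|+|\eta| .
\]
Let $L:=2bN_2(q,\cdot)$ and $L_-:=2bN_2(\bar q,\cdot)$, both taken at $\mu=0$.

\begin{lemma}\label{l:compare}
On this interval, with $V:=L\eta+e^{-2i\vt}L_-\eta$,
\begin{align}
\eps^{-2}\rho'&=2\ell\rho+\Re V+o(1)\,d,\label{e:rho}\\
\omega_0\theta'&=2(\Im c)\rho+\Im V+o(1)\,d,\label{e:theta}\\
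|\eta(t)-F(t)|&\le\int_0^{t-t_0}J(\sigma)\max_{[t-\sigma,t]}d\,\dif\sigma .\label{e:eta}
\end{align}
Here $|F(t)|\lesssim(1+t-t_0)^{-\alpha}$, and the function $J\ge0$ depends only on $\mu$ and satisfies
\begin{equation}\label{e:J}
\int_0^\infty J=o(1),\qquad J(\sigma)\lesssim(1+\sigma)|K_1(\sigma)|+(1+\sigma)^{-1-\alpha}.
\end{equation}
\end{lemma}

The proof, including a formula for $F$, is given in Appendix~\ref{s:appB}. The essential point is that \eqref{e:eta} is linear in $d$, although $K$ need not have a first moment.

\begin{proposition}\label{p:decay}
If the second solution lies in $\cT$ for all $t\ge t_0$, then $d(t)\lesssim\eps^{-3}(1+t-t_0)^{-\alpha}$.
\end{proposition}

\begin{proof}
Let $T_0:=\eps^{-3}$, $\iota>0$ and $w(t):=(T_0+t-t_0)^{-\alpha}+\iota$. Then $D:=\sup_{t\ge t_0}d/w$ is finite. We split the integral in \eqref{e:eta} at $\sigma_0=(T_0+t-t_0)/2$. For $\sigma\le\sigma_0$ we have $w(t-\sigma)\le2w(t)$. For $\sigma>\sigma_0$ we use $w(t-\sigma)\le T_0^{-\alpha}+w(t)$ and $\int_{\sigma_0}^\infty J\lesssim w(t)$. This gives
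\[
|\eta|\le\Big(\Big(2\int J+CT_0^{-\alpha}\Big)D+CT_0^\alpha\Big)w=\big(o(1)D+CT_0^\alpha\big)w .
\]
By \eqref{e:rho}, $\rho'=2\ell\eps^2\rho+\eps^2g$, where $g$ satisfies a bound of the same form. Since $\rho$ is bounded,
\begin{equation}\label{e:duhamel}
\rho(t)=\begin{cases}
e^{2\ell\eps^2(t-t_0)}\rho(t_0)+\eps^2\int_{t_0}^te^{2\ell\eps^2(t-\sigma)}g(\sigma)\dif\sigma,&\ell<0,\\[3pt]
-\eps^2\int_t^\infty e^{2\ell\eps^2(t-\sigma)}g(\sigma)\dif\sigma,&\ell>0.
\end{cases}
\end{equation}
The weight decreases and $|w'|/w\le\eps^3\le|\ell|\eps^2$. Hence $|\rho|\le(o(1)D+CT_0^\alpha)w$ in both cases. It follows that $D\lesssim T_0^\alpha\le\eps^{-3}$, and we let $\iota\to0$.
\end{proof}

\begin{corollary}\label{c:unique}
Any two entire solutions in $\cT$ are translates of each other. They are periodic, and $\vt$ increases by $2\pi$ over one period.
\end{corollary}

\begin{proof}
Letting $t_0\to-\infty$ in Proposition~\ref{p:decay} gives $d\equiv0$, so $\theta$ is constant by \eqref{e:theta}. For periodicity we compare a solution with itself, choosing $\vt=\tilde\vt+2\pi$. The constant $\theta$ is then a positive period.
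\end{proof}

\begin{proposition}\label{p:exist}
There is an entire solution in $\cT$. If $\ell>0$, there is also an admissible entire solution of size $\cO(\eps)$ that tends to zero as $t\to\infty$ and whose difference from the first one tends to zero as $t\to-\infty$.
\end{proposition}

\begin{proof}
Take $h=0$ and $\zeta(0)=r_0\in[\eps/2,3\eps/2]$, and follow the forward solution as long as $r<2\eps$. Lemma~\ref{l:slave} with $M=2\eps$ and a continuity argument give $|y|\lesssim\eps^2$, and then
\[
|y(t)|\lesssim\eps^2\big((1+t)^{-\alpha}+\eps^{3\kappa}\big).
\]
Thus $r'=\cO(\eps^3)$, and $r=r_0+\cO(\eps^2)$ up to the time $t_*:=1/\eps$. For $t\ge t_*$ we have $|y|<\eps^{2+2\kappa}$, so \eqref{e:sign} applies.

\medskip
\noindent\underline{Case $\ell<0$}: The solution with $r_0=\eps$ stays in $\cT$ for $t\ge t_*$. Lemma~\ref{l:compact} gives an entire solution in $\cT$.

\medskip
\noindent\underline{Case $\ell>0$}: Let $U_\pm$ be the set of $r_0$ for which $\pm(r-r_\pm)>0$ at some time $t\ge t_*$ before $r$ reaches $2\eps$. These sets are relatively open, and they are disjoint by \eqref{e:sign}. Moreover, $\eps/2\in U_-$ and $3\eps/2\in U_+$. The smallest point $r_*$ outside $U_-$ therefore lies in neither set. Its solution stays in $\cT$ for $t\ge t_*$, with $r_-<r<r_+$ by \eqref{e:sign}. Again Lemma~\ref{l:compact} gives an entire solution in $\cT$. It is periodic, and we use it as the reference solution.

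As $r_0\nearrow r_*$, the solutions stay in $\cT$ from $t_*$ up to exit times that tend to infinity, and afterwards they satisfy $r<r_-$. Translating by the exit times and passing to a limit gives an entire solution that lies in $\cT$ for $t\le0$ and has $r\le r_-$ for $t\ge0$. It tends to zero as $t\to\infty$ by Proposition~\ref{p:dich}. By Lemma~\ref{l:compact} and Corollary~\ref{c:unique}, $d\to0$ as $t\to-\infty$.

Letting $t_0\to-\infty$ in \eqref{e:eta} gives $\sup_{(-\infty,t]}|\eta|\le o(1)\sup_{(-\infty,t]}|\rho|$ for $t\le0$. If the last supremum is positive, it is attained at some $t'\le t$. Then \eqref{e:rho} gives $|\rho|'(t')\ge\ell\eps^2|\rho(t')|>0$, which forces $t'=t$. Hence $(\rho^2)'\ge2\ell\eps^2\rho^2$ on $(-\infty,0]$, and $d$ decays exponentially as $t\to-\infty$. By \eqref{e:theta}, $\theta$ has a finite limit there, which we remove by a translation.
\end{proof}

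\subsection{Exchange of stability}\label{s:exchange}

For $\ell<0$, Proposition~\ref{p:bound} allows us to choose $\delta,\mu_0$ such that all $\varphi\in B$ give small solutions. For $\ell>0$ we put $\delta:=\delta_0$. Let $\cW$ be the set of $\varphi\in B$ whose solution is small and tends to zero.

\begin{lemma}\label{l:stable}
Let $\nu>0$ and $\varphi_*\in\cW$. On a ball about $\varphi_*$ there is a complex-valued $C^1$ function $Z$ that vanishes on $\cW$, and for $\ell<0$ only there. It is real analytic if $f(\cdot\,;\mu)$ is. For $\varphi_*=0$ the derivative $DZ(0)$ is a nonzero multiple of the map $\varphi\mapsto z_\varphi$.
\end{lemma}

\begin{proof}
Write $(z^\varphi,u^\varphi)$ for the solution with datum $\varphi$. If $\ell<0$ and $\varphi\in\cW$, then \eqref{e:sign} implies $r\le r_-$ on $[t_\mu,\infty)$. Hence, for either sign of $\ell$, Proposition~\ref{p:dich} shows that $u^\varphi(t)\to0$ uniformly in $\varphi\in\cW$.

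On the space $C_0([T,\infty))$ of continuous functions vanishing at infinity, the operator
\[
(\mathcal Kg)(t):=\int_T^tK(t-\sigma)g(\sigma)\dif\sigma-2\Re\Big(q\int_t^\infty e^{\lambda(t-\sigma)}bg(\sigma)\dif\sigma\Big)
\]
has norm at most $C_\mu$. So $\mathcal K\circ N$ has Lipschitz constant at most $1/2$ on a ball about $0$ of some radius $\varrho$ independent of $T$. Fix $T$ such that $|u^\varphi(t)|\le\varrho/2$ for $t\ge T$ and $\varphi\in\cW$.

For $\varphi$ near $\varphi_*$ the solution exists on $[0,T]$. It depends on $\varphi$ in a $C^1$, respectively analytic, way by the implicit function theorem, because linear Volterra equations are uniquely solvable. Consider
\begin{equation}\label{e:LP}
U(t)=h_\varphi(t)+\int_0^TK(t-\sigma)N(u^\varphi(\sigma))\dif\sigma+(\mathcal KN(U))(t),\qquad t\ge T.
\end{equation}
For $\varphi\in\cW$, boundedness gives $z^\varphi(t)=-\int_t^\infty e^{\lambda(t-\sigma)}bN(u^\varphi)\dif\sigma$, so $u^\varphi$ solves \eqref{e:LP}. The implicit function theorem at $\varphi_*$ yields a solution $U^\varphi$ for all nearby $\varphi$. It is unique in the ball of radius $\varrho$ and is $C^1$, respectively analytic, in $\varphi$. Put
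\[
Z(\varphi):=z^\varphi(T)+\int_T^\infty e^{\lambda(T-\sigma)}bN(U^\varphi(\sigma))\dif\sigma .
\]
By uniqueness, $Z=0$ on $\cW$. Conversely, if $Z(\varphi)=0$, then $U^\varphi$ continues $u^\varphi$ as a solution of \eqref{e:red} that tends to zero. For $\ell<0$ this means $\varphi\in\cW$. Finally, $DN(0)=0$ gives $DZ(0)\varphi=e^{\lambda T}z_\varphi$ when $\varphi_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hopf}]
(1) For $\nu\ell<0$, existence follows from Proposition~\ref{p:exist}, Corollary~\ref{c:unique} and Lemma~\ref{l:corr}. The expansions follow from $r=\eps+o(\eps)$ and $\vt'=\omega+\eps^2\Im c+o(\eps^2)$ in $\cT$. Conversely, a nonzero small periodic solution of \eqref{e:weyl} gives an admissible periodic entire solution that does not tend to zero. By Proposition~\ref{p:dich}, $\nu\ell<0$ and this solution lies in $\cT$. It is thus a translate of $p$.

\smallskip
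(2) We combine Propositions~\ref{p:dich} and~\ref{p:decay} with $|u-\tilde u\circ\psi|\lesssim d/\eps$ and $|\theta'|\lesssim d$.

\smallskip
(3a) Proposition~\ref{p:bound} gives $|x|\lesssim\|\varphi\|^{1/2}$, and (2) gives convergence to $0$.

\smallskip
(3b) By \eqref{e:sign} and Proposition~\ref{p:dich}, the set $B\setminus\cW$ consists of the data with $r(t)>r_-$ for some $t\ge t_\mu$. It is therefore open. Since $b\Delta(0)\ne0$, the map $\varphi\mapsto z_\varphi$ is nonzero on constant data. By Lemma~\ref{l:stable}, $\cW$ lies near $0$ in a regular level set of $\Re Z$ or of $\Im Z$.

Without delays, the map $\varphi\mapsto z_\varphi$ from $\RR^n$ to $\CC$ is onto. Otherwise $b\Delta(0)$, and hence $b$, would be a multiple of a real row. The imaginary part of $b\Delta(\lambda)=0$ excludes this, because $\Im\lambda^{\alpha_j}>0$ for all $j$. So $Z$ is a submersion at $0$.

Now let $f$ be analytic. If $\varphi_*\in B$ is a limit of interior points of $\cW$, then $\varphi_*\in\cW$, and the corresponding $Z$ vanishes on an open set and thus identically. So the interior of $\cW$ is both open and closed in $B$. It does not contain $0$, and is therefore empty. Consequently $\cW$ is locally the zero set of an analytic function that does not vanish identically. In finite dimensions it is a null set.

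\smallskip
(3c) Let $(\tilde z,\tilde u)$ be the entire solution belonging to $p$, and let $x$ have the history $p+\varphi$. We apply Lemma~\ref{l:voc} to $x-p$ with $g=N(u)-N(\tilde u)+g_\varphi$, cf.\ \eqref{e:forcing}, and call the resulting amplitude $z_1$. Put $z_2(t):=\int_t^\infty e^{\lambda(t-\sigma)}bg_\varphi(\sigma)\dif\sigma$. Then $z:=\tilde z+z_1+z_2$ and $u$ solve \eqref{e:red} with
\[
h(t)=\int_t^\infty K(\sigma)N(\tilde u(t-\sigma))\dif\sigma+h_\varphi(t)+(K*g_\varphi)(t)-2\Re(z_2(t)q).
\]
In the norm that defines $H$, the data $(z(0),h)$ differ by at most $C_\mu\|\varphi\|_{W^{1,\infty}}$ from those of $(\tilde z,\tilde u)$, which are $\cO(\eps)$. For small $\varphi$ the solution is thus global and admissible by Proposition~\ref{p:bound}. Since $\tilde r>r_-$ by \eqref{e:sign}, continuous dependence gives $r(t_\mu)>r_-$. Hence Proposition~\ref{p:decay} applies with $t_0=t_\mu$, uniformly in $\varphi$. Together with continuous dependence on bounded intervals this proves the claim.

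\smallskip
(4) The case $\nu<0$ follows from Proposition~\ref{p:exist} and Lemma~\ref{l:corr}. For $\nu>0$ all small solutions tend to zero by (2), and Lemma~\ref{l:stable} applies as in (3b).
\end{proof}

\section{Phase drift}\label{s:drift}

For $\alpha<1$ the bound on $\theta'$ in \eqref{e:conv} is not integrable. We now show that this reflects the true behaviour. Let $\langle p\rangle$ be the mean of $p$ over a period. With coefficients taken at $\mu=0$, define the real linear functional
\[
\Theta\eta:=\frac{2}{\omega_0\ell}\Im\big(\bar c\,bN_2(q,\eta)\big).
\]

\begin{theorem}\label{t:drift}
In the setting of Theorem~\ref{t:hopf}, let $\nu\ell<0$ and $\alpha<1$. Let $x$ be a small solution of \eqref{e:caputo} that satisfies \eqref{e:conv}, and put
\[
\eta_\infty:=\frac{G(0)\Pi\,(x(0)-\langle p\rangle)}{\Gamma(1-\alpha)}.
\]
Then
\[
\limsup_{t\to\infty}\big|(1-\alpha)t^{\alpha-1}\theta(t)-\Theta\eta_\infty\big|\le o(1)\,|\eta_\infty|,
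\]
where $o(1)$ tends to zero as $\mu\to0$, uniformly in $x$.
\end{theorem}

\begin{proof}
Suppose that $x-p(\cdot+\theta_k)\to0$ and $\theta_k'\to0$ for $k=1,2$. Then $\theta_1-\theta_2$ tends to zero modulo the minimal period of $p$, and by continuity it is bounded. We may therefore use the function $\theta$ of Section~\ref{s:cycle}, with $t_0$ fixed.

We first show that $t^\alpha F(t)\to\eta_\infty$, using formula \eqref{e:F}. After multiplication by $t^\alpha$, its last three terms tend to zero by \eqref{e:K} and since $d\to0$. In the second term, the periodic function $\tilde N$ has the mean $\Delta(0)\langle p\rangle$. The mean-free part has a bounded primitive, so after an integration by parts it contributes a term of order $t^{-1-\alpha}$. Since $S(T)/t\to1$, the claim follows from \eqref{e:tail} and \eqref{e:h}.

By Proposition~\ref{p:decay}, $D:=\limsup t^\alpha d(t)$ is finite. We multiply \eqref{e:eta} by $t^\alpha$ and split the integral at $t/2$. The part $\sigma>t/2$ tends to zero by \eqref{e:J} and Proposition~\ref{p:decay}. The other part has upper limit at most $2D\int J$. Hence
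\[
\limsup_{t\to\infty}|t^\alpha\eta(t)-\eta_\infty|\le o(1)D .
\]
Formula \eqref{e:duhamel} then gives $\limsup t^\alpha|\rho|\le C|\eta_\infty|+o(1)D$, and so $D\lesssim|\eta_\infty|$. Eliminating $\rho$ between \eqref{e:rho} and \eqref{e:theta} yields
\[
\theta'=\frac{\Im c}{\omega_0\ell\eps^2}\,\rho'+t^{-\alpha}\Theta\eta_\infty+\frac{t^{-\alpha}}{\omega_0\ell}\Im\big(\bar c\,e^{-2i\vt}L_-\eta_\infty\big)+g,
\]
where $\limsup t^\alpha|g|\le o(1)|\eta_\infty|$. We integrate in time. The first term has a bounded integral. In the third we insert $e^{-2i\vt}=(e^{-2i\vt})'/(-2i\omega)+\cO(\eps^2)$. The derivative again gives a bounded integral, and the remainder can be included in $g$. This proves the theorem.
\end{proof}

\begin{corollary}\label{c:nophase}
Let all orders be equal with $\alpha(0)<1$, and suppose that $\Theta G(0)\ne0$ at $\mu=0$. Let $x$ be as in Theorem~\ref{t:drift}. If $x(0)-\langle p\rangle$ lies outside a closed cone about the kernel of $\Theta G(0)$, whose opening tends to zero with $\mu$, then $|\theta(t)|$ is comparable to $t^{1-\alpha}$ for large $t$. For such $x$ the exponent in \eqref{e:conv} cannot be improved, and there is no periodic function $p_1$ with $x-p_1\to0$.
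\end{corollary}

\begin{proof}
Outside such a cone, $|\Theta\eta_\infty|$ exceeds the error in Theorem~\ref{t:drift}. This gives the growth of $\theta$, which excludes any faster decay of $\theta'$. If $x-p_1\to0$, translating by multiples of the period of $p_1$ and using \eqref{e:conv} shows that $p_1$ is a translate of $p$. Then $\theta$ is bounded by the first step of the previous proof, a contradiction.
\end{proof}

As an example, take $\alpha\in(0,1)$ and consider, for $w\in\CC\cong\RR^2$,
\[
\partial_t^\alpha w=(\mu+i)^\alpha w+\alpha i^{\alpha-1}\big(w^2-|w|^2w\big).
\]
Here $\lambda=\mu+i$. In the coordinates $(w,\bar w)$ and at $\mu=0$ we have $v=(1,0)^{\rm T}$ and $b=(1,0)/(\alpha i^{\alpha-1})$, which gives $c=-1$ and $\Theta\eta=2\Im\eta$. For small $\mu>0$ almost every small initial value is attracted by the cycle. Up to the error in Theorem~\ref{t:drift}, its phase shift is
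\[
-\frac{2\Im\big((\mu+i)^{-\alpha}(w(0)-\langle p\rangle)\big)}{\Gamma(2-\alpha)}\,t^{1-\alpha}.
\]

\appendix

\section{Proof of Lemma \ref{l:kernel}}\label{s:appA}

Let $\Sigma:=\{s:\Re s\ge-\beta,\ |\arg s|\le3\pi/4\}\cup\{0\}$. On $\Sigma$ the matrix $\Delta$ is jointly continuous in $(s,\mu)$, and $\Delta(s)^{-1}=\cO(|s|^{-\alpha})$ for large $|s|$. By (H2) and compactness we can fix $\beta<\min\{1,\omega_0\}/2$ so small that $\pm i\omega_0$ are the only roots in $\Sigma$ at $\mu=0$. For small $\mu$ the only roots in $\Sigma$ are then $\lambda,\bar\lambda$, and $\Delta^{-1}$ is uniformly bounded on $\partial\Sigma$.

With $\Lambda:=\diag(s^{\alpha_j})$ and a fixed integer $k_0\ge1/\kappa$, we have
\begin{equation}\label{e:neumann}
G=E\sum_{k<k_0}(\Lambda^{-1}AE)^k\Lambda^{-1}+E(\Lambda^{-1}AE)^{k_0}\Delta^{-1}.
\end{equation}
The last term is $\cO(|s|^{-2})$ for large $s\in\Sigma$. The entries of the sum are linear combinations, of bounded length and with bounded coefficients, of terms $s^{-\gamma}e^{-sT}$ with $\alpha\le\gamma\le k_0$ and $0\le T\le k_0\tau_*$. Such a term is the Laplace transform of $k_\gamma(t-T)\mathbf 1_{t>T}$. Hence $G$ is the transform of a real function, which is given by the Bromwich integral for all but finitely many $t>0$.

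Since $G\to0$ at infinity in $\Sigma$, we may move the contour to $\partial\Sigma$. The residues give $2\Re(e^{\lambda t}qb)$, and we define $K(t):=\frac1{2\pi i}\int_{\partial\Sigma}G(s)e^{st}\dif s$. The contour consists of the two segments $\Gamma_2$ from $-\beta-i\beta$ via $0$ to $-\beta+i\beta$, and the two vertical half-lines $\Gamma_1$.

\medskip
\noindent\underline{Along $\Gamma_2$}: The constant $G(0)$ contributes $G(0)e^{-\beta t}\sin(\beta t)/(\pi t)$, which we assign to $K_1$. Set
\[
K_2(t):=\frac1{2\pi i}\int_{\Gamma_2}(G(s)-G(0))e^{st}\dif s .
\]
Since $|G(s)-G(0)|\lesssim|s|^\alpha$ and $\Re s=-|s|/\sqrt2$ on $\Gamma_2$, for $j=0,1$ we obtain
\[
|K_2^{(j)}(t)|\lesssim\int_0^{1}\xi^{\alpha+j}e^{-\xi t/\sqrt2}\dif\xi\lesssim(1+t)^{-1-\alpha-j}.
\]
If $\alpha<1$, then $s^{-\alpha}(G(s)-G(0))\to-G(0)\Pi\Delta(0)^{-1}$ as $s\to0$. The substitution $s\mapsto s/t$, dominated convergence and Hankel's formula give
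\[
t^{1+\alpha}K_2(t)\to-\frac{G(0)\Pi\Delta(0)^{-1}}{\Gamma(-\alpha)}\qquad\text{as } t\to\infty .
\]
Together with the bound on $K_1$ below, this implies \eqref{e:tail}.

\medskip
\noindent\underline{Along $\Gamma_1$}: We assign this part to $K_1$. The last term in \eqref{e:neumann} contributes $\cO(e^{-\beta t})$. For the others we write $s=-\beta+i\xi$ with $|\xi|\ge\beta$, and use $|s^{-\gamma}|\lesssim|\xi|^{-\kappa}$ and $|s^{-\gamma-1}|\lesssim|\xi|^{-\kappa-1}$. We estimate directly for $|\xi|\le|t-T|^{-1}$ and integrate by parts on the rest. This gives
\[
\Big|\int_{\Gamma_1}s^{-\gamma}e^{s(t-T)}\dif s\Big|\lesssim e^{-\beta t}|t-T|^{\kappa-1},
\]
and hence the bound on $K_1$ in \eqref{e:K}. \qed

\section{Proof of Lemma \ref{l:compare}}\label{s:appB}

By the remark on entire solutions preceding Lemma~\ref{l:corr}, it suffices to treat a forward solution with $t_0\ge0$.

\medskip
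\noindent\underline{Amplitude and phase}: By \eqref{e:nf},
\[
r'/r+i\vt'=P(r,\vt,y):=\lambda+c_\mu r^2+R(\zeta,y)/\zeta .
\]
In $\cT$ the estimates \eqref{e:R} give
\[
\Re P=\cO(\eps^{2+\kappa}),\quad \Im P=\omega+\cO(\eps^2),\quad \partial_rP=2c\eps+o(\eps),\quad D_yP=L+e^{-2i\vt}L_-+o(1).
\]
Let $\tilde P$ be the value of $P$ on the reference solution at time $\psi(t)$. For fixed $\vt$ the tube is convex in $(r,y)$, and so $P-\tilde P=2c\rho+V+o(1)d$. Differentiating the definitions of $\psi$ and $\rho$ gives
\[
\theta'=\frac{\Im(P-\tilde P)}{\Im\tilde P},\qquad
\rho'=\eps r\Re(P-\tilde P)+\big(\rho-\eps(\tilde r\circ\psi)\theta'\big)\Re\tilde P .
\]
This proves \eqref{e:rho} and \eqref{e:theta}. In particular, with $a:=r^2-(\tilde r\circ\psi)^2=\eps^{-1}\rho\,(r+\tilde r\circ\psi)$,
\begin{equation}\label{e:slow}
|\theta'|+|a|\lesssim d\lesssim\eps^2,\qquad |a'|\lesssim\eps^2d .
\end{equation}

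\medskip
\noindent\underline{Decomposition of $\eta$}: Fix $t$. Put $T:=t-t_0$, $\tilde N:=N(\tilde u)$ and $S(\sigma):=\psi(t)-\psi(t-\sigma)$, and write $d_\sigma:=\max_{[t-\sigma,t]}d$. By \eqref{e:slow}, for $0\le\sigma\le T$,
\begin{equation}\label{e:S}
|S'(\sigma)-1|\lesssim d_\sigma,\qquad |S(\sigma)-\sigma|\lesssim\sigma d_\sigma,\qquad S(\sigma)\ge\sigma/2 .
\end{equation}
We subtract the equation for $\tilde y(\psi(t))$ from that for $y(t)$, and substitute
\[
\int_0^{S(T)}K_2(\sigma)\tilde N(\psi(t)-\sigma)\dif\sigma=\int_0^TS'(\sigma)K_2(S(\sigma))\tilde N(\psi(t-\sigma))\dif\sigma .
\]
This gives $\eta=I_1+I_2+I_3+F$ with
\begin{align}
I_1&=\int_0^TK(\sigma)\Big[N(u(t-\sigma))-\tilde N(\psi(t-\sigma))-a(t)Q(e^{i(\vt(t)-\omega\sigma)})\Big]\dif\sigma,\nonumber\\
I_2&=\int_0^TK_1(\sigma)\Big[\tilde N(\psi(t)-S(\sigma))-\tilde N(\psi(t)-\sigma)\Big]\dif\sigma,\nonumber\\
I_3&=\int_0^T\Big[K_2(\sigma)-S'(\sigma)K_2(S(\sigma))\Big]\tilde N(\psi(t-\sigma))\dif\sigma,\nonumber\\
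F&=h(t)-\int_{S(T)}^\infty K_2(\sigma)\tilde N(\psi(t)-\sigma)\dif\sigma-\int_T^\infty K_1(\sigma)\tilde N(\psi(t)-\sigma)\dif\sigma\nonumber\\
&\qquad+\int_T^tK(\sigma)N(u(t-\sigma))\dif\sigma-a(t)\int_T^\infty K(\sigma)Q(e^{i(\vt(t)-\omega\sigma)})\dif\sigma .\label{e:F}
\end{align}
By \eqref{e:K} and \eqref{e:S}, $|F|\lesssim(1+T)^{-\alpha}$.

\medskip
\noindent\underline{The term $I_1$}: In $\cT$ the function $N(X(\zeta)+y)-Q(\zeta)$ has $r$-derivative $\cO(\eps^2)$ and $y$-derivative $\cO(\eps)$. Therefore
\[
N(u)-\tilde N\circ\psi=aQ(e^{i\vt})+\cO(\eps d).
\]
On $[t-\sigma,t]$ consider the function $t'\mapsto a(t')Q(e^{i(\vt(t')-\omega(t'-t+\sigma))})$. Its values at the two endpoints are $a(t-\sigma)Q(e^{i\vt(t-\sigma)})$ and $a(t)Q(e^{i(\vt(t)-\omega\sigma)})$. By \eqref{e:slow} and $\vt'=\omega+\cO(\eps^2)$, it is $\cO(d_\sigma)$ and its derivative is $\cO(\eps^2d_\sigma)$. Hence the bracket in $I_1$ is bounded by $C(\eps+\min\{1,\eps^2\sigma\})d_\sigma$.

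\medskip
\noindent\underline{The term $I_2$}: Since $\tilde z'=\cO(\eps)$, the equation for $\tilde u$ gives, for every $\xi\in\RR$,
\[
\|\tilde u(\cdot+\xi)-\tilde u\|_\infty\le C\eps|\xi|+C\eps\|\tilde u(\cdot+\xi)-\tilde u\|_\infty .
\]
So $\tilde u$ has Lipschitz constant $\cO(\eps)$, and $\tilde N$ has Lipschitz constant $\cO(\eps^2)$. By \eqref{e:S} the bracket in $I_2$ is $\cO(\eps^2\sigma d_\sigma)$.

\medskip
\noindent\underline{The term $I_3$}: We have $\tilde N=\cO(\eps^2)$. By \eqref{e:S} and the bounds on $K_2$ and $K_2'$, the bracket is at most
\[
C(1+\sigma)^{-2-\alpha}\sigma d_\sigma+C(1+\sigma)^{-1-\alpha}d_\sigma\lesssim(1+\sigma)^{-1-\alpha}d_\sigma .
\]

Altogether \eqref{e:eta} holds with
\[
J(\sigma)=C\Big(|K(\sigma)|\big(\eps+\min\{1,\eps^2\sigma\}\big)+\eps^2\sigma|K_1(\sigma)|+\eps^2(1+\sigma)^{-1-\alpha}\Big).
\]
By \eqref{e:K} and \eqref{e:moments} we have $\int J\lesssim\eps+\eps^{6\kappa}$, and \eqref{e:J} follows. \qed

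\end{document}
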